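\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bde}{\boldsymbol\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\mathrm d}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\title{Level spacings of spin chains of Haldane--Shastry type:\\
the three-distance law and the Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barba, Finkel, Gonz\'alez-L\'opez and Rodr\'{\i}guez proposed that the
cumulative spacings distribution of every spin chain of Haldane--Shastry type
obeys a ``square root of a logarithm'' law. In this letter we determine this
distribution, with a uniform error term, for su($m$) chains with a quadratic
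dispersion relation. It is a mixture of at most three such laws, governed by
the three-distance theorem. For the Frahm--Inozemtsev chain, a single law holds
if and only if the chain's parameter is rational. We also treat dispersion
relations of any degree $r\ge2$, unfolding with the density of distinct levels.
For generic coefficients the averaged distribution has a limit with slope
$1/\zeta(r)$ at the origin, which is therefore neither Poisson's nor Wigner's.
Poisson's law is recovered exponentially fast as $r$ grows.
\end{abstract}
\maketitle

\section{Introduction}

The spacings between consecutive levels of a chaotic quantum system are expected
to follow random matrix theory, and so to be close to Wigner's surmise. For a
generic integrable system, Berry and Tabor~\cite{BT77} predicted Poisson's law
$p(s)=\e^{-s}$. The Haldane--Shastry (HS) chain~\cite{HS88} is integrable, but
fits neither prediction~\cite{FG05}. Barba \emph{et al.}~\cite{BFGR08,BFGR08b}
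put forward a third law as the signature of all chains of HS type. Our aim is to
find the law that these chains obey when their parameters are arbitrary, and to
explain how it is related to Poisson's.

The su($m$) chains of HS type associated with the $A_{N-1}$ root system have the
Hamiltonian
\[
\mathcal H=\sum_{1\le i<j\le N}J_{ij}(1-S_{ij})\,,
\]
where $S_{ij}$ exchanges two spins and $m\ge2$. For the HS chain
$J_{ij}=\frac12\sin^{-2}(\pi(i-j)/N)$. For the Polychronakos--Frahm (PF)
chain~\cite{PF93} $J_{ij}=(\xi_i-\xi_j)^{-2}$, the $\xi_i$ being the zeros of
the $N$-th Hermite polynomial. For the Frahm--Inozemtsev (FI) chain~\cite{FI94}
$J_{ij}=\frac12\sinh^{-2}(\xi_i-\xi_j)$, where the $\e^{2\xi_i}$ are the zeros
of the Laguerre polynomial $L_N^{\alpha-1}$ and $\alpha>0$. The antiferromagnetic
chains have the reflected spectrum, and hence the same spacings.

In all three cases the energies, with their multiplicities,
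are~\cite{BBH10,BFGR10,FG15}
\begin{equation}\label{motif}
\cE=\sum_{j=1}^{N-1}\vep(j)\,\delta_j\,.
\end{equation}
Here $(n_1,\dots,n_N)$ runs over $\{1,\dots,m\}^N$, and $\delta_j$ is $1$ if
$n_{j+1}<n_j$ and $0$ otherwise. The vectors $\bde$ which occur, called
\emph{motifs}, are the binary sequences without $m$ consecutive $1$'s. The
dispersion relation $\vep(j)$ is $j$ (PF), $j(N-j)$ (HS) or $j(j+\alpha-1)$
(FI). Any other polynomial $\vep$ defines through~\eqref{motif} a
Yangian-invariant spin model~\cite{BBH10,FG15}.

Let $\cE_1<\dots<\cE_n$ be the distinct levels. Given an unfolding function
$\eta$, set $\eta_i=\eta(\cE_i)$, $\Delta=(\eta_n-\eta_1)/(n-1)$ and
$s_i=(\eta_{i+1}-\eta_i)/\Delta$. We denote by $P(s)$ the fraction of the $s_i$
not exceeding $s$. In refs.~\cite{BFGR08,BFGR08b}, $\eta$ is the Gaussian
distribution function with the mean $\mu$ and the variance $\sigma^2$ of the
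spectrum, a choice justified in ref.~\cite{EFG10}. The proposed law is
$P\simeq P_{s_0}$, with
\begin{equation}\label{law}
P_{s_0}(s)=1-\frac{2}{\sqrt\pi\,s_0}\sqrt{\log_+\frac{s_0}{s}}\,,\quad
s_0=\frac{(n-1)d}{\sqrt{2\pi}\,\sigma}\,,
\end{equation}
where $\log_+=\max(\log,0)$ and $d$ is the most frequent difference
$\cE_{i+1}-\cE_i$. It was derived there for equispaced spectra, such as that of
the PF chain. The argument for the HS chain relies on the numerical observation
that almost all the differences coincide.

Later computations~\cite{BFGR10} indicated that the FI chain departs
from~\eqref{law} unless $\alpha$ is a rational number with a small denominator.
Polynomial upper bounds on $n$ were obtained in ref.~\cite{FG15}. To our
knowledge, no formula has been given for the spacings distribution, or for the
asymptotics of $n$, when $\alpha$ is irrational.

We shall first show that the quantum numbers which determine the energy fill the
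integer points of a convex body, up to a thin boundary layer. From this we
derive a formula for $P(s)$ covering both the HS and the FI chains, and prove
that~\eqref{law} fails for every irrational $\alpha$. Finally, we show that
Poisson's law emerges as the degree of $\vep$ grows. Chains of $BC_N$ type are
not considered.

\section{Chains with a polynomial dispersion relation}

Up to a constant factor, a polynomial of degree $r$ vanishing at the origin can
be written as $\vep(j)=\binom jr+\sum_{k<r}a_k\binom jk$. Here and below
$1\le k\le r$. The energy is then
\begin{equation}\label{EQ}
\cE(Q)=Q_r+\sum_{k<r}a_kQ_k\,,\quad
Q_k(\bde)=\sum_{j=1}^{N-1}\binom jk\delta_j\,.
\end{equation}
Let $\cJ_N\subset\ZZ^r$ be the set of vectors $Q(\bde)$, with $\bde$ a motif.
We put $x_k(Q)=Q_k/N^{k+1}$, $\theta=1-1/m$, $\gamma_k(t)=t^k/k!$, and
\[
K=\Big\{\int_0^1f(t)\gamma(t)\,\diff t\;:\;0\le f\le\theta\Big\}\subset\RR^r,
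\]
with $f$ measurable. This set is compact, convex, and symmetric about the point
given by $f=\theta/2$. Its interior is nonempty, since the $\gamma_k$ are
linearly independent. In this section constants depend only on $m$ and $r$.

\begin{theorem}\label{th1}
There is a constant $c$ such that, for large $N$:

\noindent\textup{(i)} If $Q\in\cJ_N$, then $x(Q)$ is within $c/N$ of $K$.

\noindent\textup{(ii)} If $Q\in\ZZ^r$ and $K$ contains the ball of radius
$cN^{-1}\log N$ centered at $x(Q)$, then $Q\in\cJ_N$.
\end{theorem}

To prove (i), divide the sites into blocks of $m$ and discard the last
incomplete block. On the part of $[0,1]$ corresponding to a block, let $f$ be
the proportion of $1$'s in it, and let $f=0$ elsewhere. Then $f\le\theta$, and
$x(Q)=\int f\gamma+O(1/N)$.

For (ii) we shall round a function $f$ to a motif, and then remove the rounding
error with a few local changes. These changes are a variant of Prouhet's
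construction of sets with equal power sums. Prescribed power sums have been
studied by analytic methods, without the motif constraint, in
refs.~\cite{FL99,MMP}.

\emph{Rounding.} Given $0\le f\le\theta$, define $G_j=N\int_0^{j/N}f$ and
$\delta_j=\lfloor G_j\rfloor-\lfloor G_{j-1}\rfloor$. Since
$G_{j+m}-G_j\le m-1$, this $\bde$ is a motif. Moreover, $\delta_j=0$ if $f$
vanishes on the cell $((j-1)/N,j/N]$. The partial sums of
$\delta_j-(G_j-G_{j-1})$ are bounded by $1$, so that summation by parts gives
\begin{equation}\label{round}
\Big|Q_k(\bde)-N^{k+1}\int_0^1f\gamma_k\Big|\le c_0N^k,
\end{equation}
with $c_0$ independent of $f$.

\emph{Switches.} A switch of order $k$ consists of a base $b$ and positive
integer steps $h_1,\dots,h_k$ whose $2^k$ subset sums differ pairwise by at
least $2$. Its sites are $b+\sum_{i\in S}h_i$, with $S\subset\{1,\dots,k\}$, and
its weight is $h_1\cdots h_k$. When the switch is \emph{off} we place $1$'s at
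the sites with $k-|S|$ odd, and when it is \emph{on} at those with $k-|S|$ even.
Turning it on changes $Q_l$ by an iterated finite difference of $\binom bl$,
namely
\[
\sum_{i_1=0}^{h_1-1}\cdots\sum_{i_k=0}^{h_k-1}\binom{b+i_1+\dots+i_k}{l-k}\,.
\]
This is zero for $l<k$ and equals the weight for $l=k$. For $l>k$ it lies
between $0$ and $N^{l-k}$ times the weight.

Define recursively $M_k=c_0+1+\sum_{l<k}(M_l+c_0)$, and let
$2^g\le N/4<2^{g+1}$. For each $k$, put $u=k(k+1)/2$. The products of $k$
distinct numbers among $2,4,\dots,2^g$ give every power of $2$ from $2^u$ up to
a largest one, which is of order $N^k$. We take the following switches of order
$k$:
\begin{itemize}
\item one switch for each of these weights;
\item enough further copies of the heaviest one for their total weight to exceed
$(M_k+c_0)N^k$, which requires $O(1)$ copies;
\item $2^u$ switches with steps $3,9,\dots,3^k$, of weight $3^u$.
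\end{itemize}
Every integer in $[6^u,(M_k+c_0)N^k]$ is the total weight of some of these
switches. Indeed, since $3^u$ is odd, those of the last kind fix the residue
modulo $2^u$, and the remainder is expanded in base $2$.

Altogether there are $O(\log N)$ switches, each spanning at most $N/2$ sites. We
choose their bases one at a time in $[1,N/4]$, in such a way that sites of
different switches are at distance at least $2$. This is possible because only
$O(\log N)$ bases are excluded at each step. Let $B$ consist of all these sites
and their neighbors, and let $Q^0$ be the contribution of the switches when all
are off. Then $|B|=O(\log N)$ and $Q^0_k=O(N^k\log N)$.

\emph{Correction.} Let $K_B\subset K$ be the compact convex set obtained by
requiring $f$ to vanish on the cells indexed by $B$. The support functions of
$K_B$ and $K$ differ by $O(|B|/N)$ on unit vectors. Hence $K_B$ contains every
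point of $K$ whose distance to the boundary exceeds a suitable multiple of
$N^{-1}\log N$. If $c$ is large enough and $Q$ is as in (ii), $K_B$ thus
contains the point with coordinates
\[
(Q_k-Q^0_k-M_kN^k)/N^{k+1}.
\]
Round the corresponding $f$ to a motif, which vanishes on $B$, and insert the
switches in the off position. By~\eqref{round}, the $k$-th charge of the result
falls short of $Q_k$ by an integer between $(M_k-c_0)N^k$ and $(M_k+c_0)N^k$.

We now remove these deficits in the order $k=1,\dots,r$, turning on switches of
order $k$ at stage $k$. An earlier stage $l$ uses a total weight of at most
$(M_l+c_0)N^l$, and so lowers the $k$-th deficit by at most $(M_l+c_0)N^k$. At
stage $k$ this deficit therefore lies in $[N^k,(M_k+c_0)N^k]$. It can be removed
exactly, without altering the lower charges. The final sequence is a motif,
because all the $1$'s contributed by the switches are isolated. This proves
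(ii).

The points $x(Q)$ form a lattice with cells of diameter $O(N^{-2})$ and volume
$N^{-D}$, where $D=r(r+3)/2$. Theorem~\ref{th1} thus yields
\begin{equation}\label{count}
|\cJ_N|=N^D\big(\vol K+O(N^{-1}\log N)\big).
\end{equation}
If $1,a_1,\dots,a_{r-1}$ are rationally independent, this is the number of
distinct levels. For $r=2$ the area of $K$ is
\[
\theta^2\iint_{0<t<t'<1}\tfrac12\,tt'(t'-t)\,\diff t\,\diff t'
=\frac{\theta^2}{60}\,.
\]
Hence for irrational $\alpha$ the FI chain has
\begin{equation}\label{nFI}
n=\frac1{60}\Big(1-\frac1m\Big)^2N^5+O(N^4\log N)
\end{equation}
distinct levels.

\section{The Frahm--Inozemtsev chain}

In this section we use the Gaussian unfolding, and take
\[
\vep(j)=\binom j2+aj\,,\qquad|a|\le AN\,,
\]
with $A$ fixed. Constants may depend on $m$ and $A$, but not on $a$. Up to a
factor $\pm2$, this gives the FI chain for $a=\alpha/2$ and the HS chain for
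$a=(1-N)/2$. In particular, it covers the range $\alpha=O(N)$ explored in
ref.~\cite{BFGR10}.

For uniformly distributed $(n_1,\dots,n_N)$, each $\delta_j$ has mean $\theta/2$
and variance $(1-m^{-2})/4$. Neighbors have covariance $-(1-m^{-2})/12$, and all
other pairs are independent (cf.~\cite{EFG10}). Setting $\lambda=a/N$, we get
\begin{align*}
\mu&=\frac\theta2\,N^3\int_0^1\Big(\frac{t^2}2+\lambda t\Big)\diff t+O(N^2)\,,\\
\sigma^2&=\frac{1-m^{-2}}{12}\,N^5\int_0^1
\Big(\frac{t^2}2+\lambda t\Big)^2\diff t+O(N^4)\,.
\end{align*}
Thus $\sigma\asymp N^{5/2}$, where $\asymp$ means that the ratio of both sides
lies between positive constants.

Consider the chord of $K$ through its center on which $x_2+\lambda x_1$ is
constant. Let $w(\lambda)$ be the length of its projection on the $x_1$ axis,
and put $L=\lfloor w(\lambda)N^2\rfloor$. The points $a,2a,\dots,La$ divide the
circle $\RR/\ZZ$ into $\ell=\min(L,q)$ arcs, where $q$ is the denominator of
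$a$, and $q=\infty$ if $a$ is irrational. Let $\nu$ be the distribution of $\ell$
times the length of an arc, each arc having weight $1/\ell$. This is a
probability measure with unit mean. By the three-distance
theorem~\cite{So58,AB98}, it consists of at most three atoms.

\begin{theorem}\label{th2}
Let $\bar s=(n-1)/(\sqrt{2\pi}\,\sigma\ell)$. Then $\bar s\asymp N^{1/2}$ and,
uniformly in $|a|\le AN$ and $s>0$,
\begin{multline}\label{main}
P(s)=1-\frac2{\sqrt\pi\,\bar s}\int\sqrt{\log_+\frac{\bar s\tau}s}\;
\diff\nu(\tau)\\
+O\Big(\frac{\log(N+1/s)}N\Big).
\end{multline}
\end{theorem}

We begin by describing the spectrum in the window $|\cE-\mu|\le U\sigma$, where
$1\le U\le c_1N^{1/2}$ and $c_1$ is a small constant. If $\cE(Q)=Q_2+aQ_1$ lies
in this window, the line $x_2+\lambda x_1=\text{const}$ through $x(Q)$ passes
within $O(UN^{-1/2})$ of the center of $K$. By convexity, the endpoints of the
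chord that it cuts on $K$ are within $O(UN^{-1/2})$ of those of the central
chord. The same holds if $K$ is dilated about its center by a factor
$1\pm O(N^{-1}\log N)$.

Write $\Lambda(I)=aI+\ZZ$. By Theorem~\ref{th1}, there are intervals of integers
$I_-\subset I\subset I_+$, with $|I|=L$ and $|I_+\setminus I_-|=O(LUN^{-1/2})$,
such that within the window
\begin{equation}\label{sandwich}
\Lambda(I_-)\subset\{\cE_1,\dots,\cE_n\}\subset\Lambda(I_+)\,.
\end{equation}
For small $c_1$ we have $|I_-|\ge L/2$. The sets $\Lambda(I_\pm)$ have period
$1$, with $\min(|I_\pm|,q)$ points per period. They coincide if $q\le|I_-|$,
while otherwise $\ell\ge L/2$. In either case they differ by
$O(\ell UN^{-1/2})$ points per period. Hence the spectrum and $\Lambda(I)$
differ in the window by $O(\ell U^2N^2)$ points.

Taking $U=c_1N^{1/2}$ in~\eqref{sandwich} shows that $n$ is at least of order
$\ell N^3$, and that $\eta_n-\eta_1=1-O(\e^{-c_2N})$ for some $c_2>0$. On the
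other hand, $n=O(N^5)$ by~\eqref{count}. For rational $a$ we also have
$n=O(qN^3)$, since the levels lie in $q^{-1}\ZZ$. Therefore $n\asymp\ell N^3$
and $\bar s\asymp N^{1/2}$.

We next choose $U=4\sqrt{\log(N+1/s)}$. If $U>c_1N^{1/2}$, all the terms
in~\eqref{main} are $O(U^2/N)$ and there is nothing to prove. Otherwise, call an
interval \emph{heavy} if its Gaussian measure exceeds $s\Delta$. Then
$(n-1)(1-P(s))$ is the number of heavy gaps of the spectrum. No interval outside
the window is heavy, as its measure is at most
$\e^{-U^2/2}\le sN^{-7}<s\Delta$. Adding or deleting a point changes the number
of heavy gaps by at most $2$. We may thus replace the spectrum by $\Lambda(I)$,
at the cost of an error $O(\ell U^2N^2/n)=O(U^2/N)$ in $P(s)$.

Modulo $1$, the set $\Lambda(I)$ is a rotation of $\{a,\dots,La\}$. By the mean
value theorem, one of its gaps, of length $\tau/\ell\le1$, is heavy if and only
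if
\[
s_*\tau\,\e^{-(\cE'-\mu)^2/2\sigma^2}>s\,,\qquad
s_*=\frac{\bar s}{\eta_n-\eta_1}\,,
\]
for a certain point $\cE'$ of the gap. The number of its heavy integer
translates is therefore
\[
2\sigma\sqrt{2\log_+(s_*\tau/s)}+O(1)\,.
\]
Replacing $s_*$ by $\bar s$ changes the square root by $O(\e^{-c_2N/2})$. We sum
over the $\ell$ gaps in a period and divide by $n-1$. Since
$2\sqrt2\,\sigma\ell/(n-1)=2/(\sqrt\pi\,\bar s)$, this gives~\eqref{main}.

If $q\le L$ all the arcs are equal, and~\eqref{main} reduces to~\eqref{law} with
$d=1/q$. For the HS chain $q$ is $1$ for odd $N$ and $2$ for even $N$. Restoring
the factor $2$, we obtain as a special case the law and the values of $d$ found
numerically in ref.~\cite{BFGR08b}.

For irrational $a$ the measure $\nu$ is also explicit. Let $p_k/q_k$ be the
convergents of $a$, let $b_k$ be its partial quotients, and put
$\beta_k=|q_ka-p_k|$. Write $L=iq_k+q_{k-1}+t$, with $1\le i\le b_{k+1}$ and
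$1\le t\le q_k$. The three-distance theorem~\cite{AB98} states that there are
\begin{equation}\label{three}
\begin{array}{rl}
L-q_k&\text{arcs of length }\beta_k\,,\\
t&\text{arcs of length }\beta_{k-1}-i\beta_k\,,\\
q_k-t&\text{arcs of length }\beta_{k-1}-(i-1)\beta_k\,.
\end{array}
\end{equation}
For $\lambda=0$, the ends of the central chord are obtained by taking $f=\theta$
on $[0,2^{-1/3}]$ or on $[2^{-1/3},1]$, and $f=0$ elsewhere. Hence
$w(0)=\theta(2^{1/3}-1)/2$. For fixed irrational $\alpha$, eq.~\eqref{nFI} then
gives
\[
\bar s\sim\frac1{2^{1/3}-1}\,\sqrt{\frac2{15\pi}\,\frac{m-1}{m+1}}\;N^{1/2}.
\]

We can now decide when a single law of the form~\eqref{law} suffices, even if
$s_0$ is regarded as a free parameter. Define
\[
R_N=\inf_{s_0>0}\,\sup_{s\ge1}\,|P(s)-P_{s_0}(s)|\,.
\]
The nontrivial term in~\eqref{law} is of order $N^{-1/2}$ when $s$ is a fixed
fraction of $s_0\asymp N^{1/2}$. The law is thus asymptotically correct only if
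$R_N=o(N^{-1/2})$.

\begin{corollary}
Consider the FI chain with $\alpha$ fixed. If $\alpha$ is rational, then
$R_N=O(N^{-1}\log N)$. If $\alpha$ is irrational, then
$\limsup N^{1/2}R_N>0$. If in addition $\alpha/2$ has bounded partial quotients,
then $\liminf N^{1/2}R_N>0$.
\end{corollary}

The first assertion follows from Theorem~\ref{th2}. For the others, suppose that
$N^{1/2}R_N\to0$ along some sequence. Since $\nu$ has unit mean, we may assume
that it converges weakly to a probability measure $\nu_\infty$ with at most
three atoms. Write $s=\bar sy$, and choose nearly optimal values
$s_0=\bar sT_N$. As $\sqrt{\log_+(\tau/y)}=o(\tau)$ for large $\tau$,
eq.~\eqref{main} gives
\[
\int\sqrt{\log_+\frac\tau y}\;\diff\nu_\infty(\tau)
=\lim\frac1{T_N}\sqrt{\log_+\frac{T_N}y}
\]
for all $y>0$. If $\nu_\infty$ has any mass in $(0,\infty)$, the numbers $T_N$
stay away from $0$ and $\infty$, and we may assume that $T_N\to T$. Comparing
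the square root singularities of both sides, we conclude that $\nu_\infty$ has
\emph{exactly one positive atom, located at $T$ and of weight $1/T$}.

If the $b_k$ are bounded, $q_{k-1}$ and $q_k$ are of order $L$, while
$\beta_{k-1},\dots,\beta_{k+2}$ are of order $1/L$. By~\eqref{three}, at least
$q_{k-1}$ arcs have length $\beta_k$. The remaining $q_k$ arcs have lengths
$\beta_{k+1}+i'\beta_k$, with $i'\ge0$ an integer, which differ from $\beta_k$
by at least $\beta_{k+2}$. Along any sequence, $\nu_\infty$ therefore has at
least two positive atoms, a contradiction.

If the $b_k$ are unbounded, take indices $k$ with $q_{k+1}/q_k\to\infty$. Since
the ratio of consecutive values of $L$ tends to $1$, we can choose $N$ so that
$L\sim q_{k+1}/2$. All but $q_k=o(L)$ arcs then have length
$\beta_k\sim1/q_{k+1}$. Thus $\nu_\infty$ is a unit mass at $1/2$. This is again
a contradiction, because an atom at $T=1/2$ would need weight $2$.

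\section{Chains of higher degree}

Equation~\eqref{main} implies that $P(s)\to1$ for every fixed $s>0$. The reason
is that the Gaussian counts the levels with their multiplicities, whereas the
distinct levels are spread over a much wider range. To compare with Poisson's
law we should unfold with the density of distinct levels, which
Theorem~\ref{th1} provides.

Let $r\ge2$, and let the coefficients $a=(a_1,\dots,a_{r-1})$ in~\eqref{EQ} be
independent of $N$, with $1,a_1,\dots,a_{r-1}$ rationally independent. The case
$r=2$ is the FI chain. Write $x=(x',y)\in\RR^{r-1}\times\RR$, let
$W(y)=\{x':(x',y)\in K\}$, and let $v(y)$ be the volume of $W(y)$. From now on
we use the unfolding
\[
\eta(\cE)=N^D\int_{-\infty}^{\cE/N^{r+1}}v(y)\,\diff y\,.
\]
By Theorem~\ref{th1} this is the number of distinct levels below $\cE$, up to
$o(n)$, and $\Delta\to1$.

The symbol $\langle\,\cdot\,\rangle$ will stand for either of two averages. The
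first is the limit as $N\to\infty$ of the mean over $a$, with respect to any
fixed probability density. The second is the logarithmic average
$\lim(\log N)^{-1}\sum_{N'\le N}(\,\cdot\,)/N'$ over the chain's length, for
almost every fixed $a$.

\begin{theorem}\label{th3}
For every $s>0$, both averages of $P(s)$ exist and equal a function $F_r(s)$,
given by~\eqref{Fr} below and independent of $m$. It satisfies
\begin{equation}\label{slope}
F_r(s)=\frac s{\zeta(r)}+O(s^2)\,,\qquad s\to0\,.
\end{equation}
Moreover, there is a constant $C_s$, depending only on $s$, such that
\begin{equation}\label{poisson}
\Big\langle\big(P(s)-1+\e^{-s}\big)^2\Big\rangle\le C_s\,(3/4)^{r/2}.
\end{equation}
\end{theorem}

The energy~\eqref{EQ} is a linear form in $r$ integers, as for harmonic
oscillators, which Berry and Tabor had already singled out as
exceptional~\cite{BT77,Bl91,Gr96}. The use of random lattices for such forms is
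due to Marklof~\cite{Ma00}, who also showed that their correlation functions
approach Poisson's in high dimension. Theorem~\ref{th1} is what allows us to
apply his method to a spin chain.

We shall first express $P(s)$ in terms of a lattice. Let $X(Q)$ be $x(Q)$ with
its last coordinate replaced by $\cE(Q)/N^{r+1}$. On bounded sets
$X=x+O(1/N)$, so that Theorem~\ref{th1} holds for $X$ as well, with $c$
depending on $a$. The vectors
\begin{equation}\label{Gamma}
\big(N^{-2}Q_1,\dots,N^{-r}Q_{r-1},\,N^{D-r-1}\cE(Q)\big),
\end{equation}
with $Q\in\ZZ^r$, form a lattice $\Gamma_N$ of unit covolume. To an interior
point $x=(x',y)$ of $K$ we attach the cylinder
\[
C(x)=\big(W(y)-x'\big)\times\big(0,s/v(y)\big]\,,
\]
which has volume $s$. For a lattice $\Gamma$ and $\kappa>0$, let
$\Psi_\kappa(\Gamma)$ be the fraction of the volume of $K$ on which
$\Gamma\cap\kappa C(x)=\emptyset$. We claim that if $\kappa<1<\kappa'$ then, as
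$N\to\infty$,
\begin{equation}\label{squeeze}
\Psi_{\kappa'}(\Gamma_N)-o(1)\le1-P(s)\le\Psi_\kappa(\Gamma_N)+o(1)\,.
\end{equation}

Indeed, fix a compact set $K_0$ in the interior of $K$, at distance $\rho>0$
from the boundary. The cells $X(Q+[0,1)^r)$ tile $\RR^r$, and have volume
$N^{-D}$ and diameter $o(1)$. Let $x\in K_0$ lie in the cell of $Q$, so that
$Q\in\cJ_N$ for large $N$. For $\tilde Q\in\ZZ^r$, let $z=(z',z_r)$ be the
vector~\eqref{Gamma} associated with $\tilde Q-Q$. As long as $z_r$ is bounded
we have, uniformly in $x\in K_0$,
\begin{gather*}
X(\tilde Q)=x+(z',0)+o(1)\,,\\
\eta(\cE(\tilde Q))-\eta(\cE(Q))=z_r\big(v(y)+o(1)\big).
\end{gather*}
If $z\in\kappa C(x)$, the point $x+(z',0)$ lies in $x+\kappa(K-x)$, and so at
distance at least $(1-\kappa)\rho$ from the complement of $K$. Then
$\tilde Q\in\cJ_N$ by Theorem~\ref{th1}\,(ii), and the spacing following
$\cE(Q)$ is at most $s$.

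Conversely, suppose that this spacing is at most $s$, and let $\tilde Q$ label
the next level. Then $0<z_r\le\kappa's/v(y)$, as $\eta$ is monotone. By
Theorem~\ref{th1}\,(i), the point $x+(z',0)$ is within $o(1)$ of $K$, and
therefore lies in $x+\kappa'(K-x)$. Hence $z\in\kappa'C(x)$. Integrating these
two implications over $x\in K_0$, using~\eqref{count}, and letting $K_0$ exhaust
$K$, we obtain~\eqref{squeeze}.

Let $\mathbb P$ be the invariant probability measure on the space of lattices of
unit covolume in $\RR^r$, and $\mathbb E$ the corresponding mean. We shall use
the following known facts.

(a) Let $u_aQ=(Q_1,\dots,Q_{r-1},\cE(Q))$ and
$g_t=\operatorname{diag}(\e^{-\omega_1t},\dots,\e^{-\omega_{r-1}t},\e^{\omega t})$,
where $\omega_k>0$ and $\omega=\sum\omega_k$. If $a$ has a probability density,
the law of $g_tu_a\ZZ^r$ tends weakly to $\mathbb P$ as
$t\to\infty$~\cite[Thm.~2.2]{KW08}. For almost every fixed $a$, so does the
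empirical measure of the orbit $g_tu_a\ZZ^r$, $0\le t\le T$, as
$T\to\infty$~\cite[Thm.~1.1]{KSW17}.

(b) For a Borel set of volume $V$, the mean number of nonzero lattice vectors in
it is $V$, and that of primitive ones is $V/\zeta(r)$. For $r\ge3$, the mean
number of ordered linearly independent pairs in it is $V^2$~\cite{Si45,Ro55}.

(c) Let $r\ge13$, and let $S$ be a Borel set of volume $V\le r-1$ disjoint from
$-S$. Then $\mathbb P(\Gamma\cap S=\emptyset)=\e^{-V}(1-R)$, where~\cite{Sc58}
\[
|R|<6\,(3/4)^{r/2}\e^{4V}+V^{r-1}r^{1-r}\e^{V+r}.
\]

We have $\Gamma_N=g_{\log N}u_a\ZZ^r$, with $\omega_k=k+1$. Between the times
$\log N$ and $\log(N+1)$ the lattice moves by a matrix $1+O(1/N)$. By (a),
$\Gamma_N$ is therefore distributed according to $\mathbb P$ under either of our
averages.

For each $x$, the indicator of $\Gamma\cap\kappa C(x)=\emptyset$ is continuous
at $\Gamma$ unless $\Gamma$ has a nonzero point on the boundary of
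$\kappa C(x)$. By (b), this has probability zero. Fubini's theorem and dominated
convergence then show that $\Psi_\kappa$ is continuous almost everywhere, so
that (a) applies to it. Again by (b),
$\mathbb E(\Psi_\kappa-\Psi_{\kappa'})\le s(\kappa'^{\,r}-\kappa^r)$. Letting
$\kappa,\kappa'\to1$ in~\eqref{squeeze}, we conclude that under either average
$1-P(s)$ has the same distribution as $\Psi_1(\Gamma)$. In particular,
\begin{equation}\label{Fr}
F_r(s)=\frac1{\vol K}\int_K
\mathbb P\big(\Gamma\cap C(x)\ne\emptyset\big)\,\diff x\,.
\end{equation}
Changing $m$ rescales $K$. This transforms all the cylinders by one diagonal
matrix of unit determinant, and leaves $F_r$ unchanged.

To prove~\eqref{slope}, note that $C(x)$ is convex and has the origin on its
base. It thus meets $\Gamma$ if and only if it contains a primitive vector, and
distinct primitive vectors in it are linearly independent. For $r\ge3$, fact (b)
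and inclusion--exclusion give
\[
\frac s{\zeta(r)}-\frac{s^2}2\le F_r(s)\le\frac s{\zeta(r)}\,.
\]
For $r=2$, two independent lattice vectors span with the origin a triangle of
area at least $1/2$. Such a triangle does not fit in a rectangle of area $s<1$.
Hence $F_2(s)=6s/\pi^2$ for $s<1$, as for the two-dimensional
oscillator~\cite{Gr96}. This establishes~\eqref{slope}. Since the slope at the
origin is $1$ for Poisson's law and $0$ for Wigner's, $F_r$ is neither.

It remains to prove~\eqref{poisson}. We may assume that $r\ge\max(13,2s+1)$,
enlarging $C_s$ to cover the other cases. Let $x$ and $\tilde x$ be independent
and uniform in $K$, and put $V=\vol(C(x)\cap C(\tilde x))\le s$. Both cylinders
lie in the half-space $z_r>0$, so (c) applies to each of them and to their
union. Denoting by a bar the mean over $x$ and $\tilde x$, we obtain
\begin{align*}
\mathbb E\big(\Psi_1-\e^{-s}\big)^2
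&=\e^{-2s}\,\overline{(\e^V-1)}+O\big((3/4)^{r/2}\big)\\
&\le\overline V+O\big((3/4)^{r/2}\big),
\end{align*}
with implied constants depending only on $s$.

Now $\overline V=\int\varphi^2$, where $\varphi(z)$ is the probability that
$z\in C(x)$. Conditionally on $y$, this probability is
$(1_W*1_{-W})(z')/v$ for $0<z_r\le s/v$ and zero otherwise, where $W=W(y)$ and
$v=v(y)$. The sharp form of Young's inequality~\cite{Be75}, with exponents
$4/3$, $4/3$ and $2$ in $\RR^{r-1}$, gives
\[
\|1_W*1_{-W}\|_2^2\le\big(4/3^{3/2}\big)^{r-1}v^3.
\]
Averaging over $y$ with Jensen's inequality, we find
$\overline V\le s\,(4/3^{3/2})^{r-1}$. As $4/3^{3/2}<(3/4)^{1/2}$, this
proves~\eqref{poisson}.

For finite $r$ the averaging cannot be dispensed with. The lattices containing a
vector with $|z'|<\epsilon$ and $0<z_r<s/\max v$ form a nonempty open set, on
which $\Psi_1=O(\epsilon)$. For $s\le1$, however,
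$\mathbb E\Psi_1\ge1-s/\zeta(r)>0$. Thus $\Psi_1$ is not constant almost
everywhere, and for almost every $a$ the sequence $P(s)$ has no limit as
$N\to\infty$. Equation~\eqref{poisson} shows that these fluctuations, together
with the deviation from the Berry--Tabor prediction, become exponentially small
as the degree of the dispersion relation grows.

\end{document}
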